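\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\hb}{\mathbf{h}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\ub}{\mathbf{s}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Pp}{\mathbf{\Pi}^{\perp}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}

\title{A Short Proof of Full Diversity for the Mixture Transceiver in MISO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the diversity theorem of Seo, Sung and Jafarkhani for multiple-input single-output broadcast channels. The theorem concerns the mixture transceiver, which uses zero forcing between adaptively formed user groups and superposition coding inside each group. It states that, with $N$ antennas and $K\le N$ users in Rayleigh fading, the $k$-th strongest user has diversity order $N(K-k+1)$. We show that the outage event of each user lies between two events that involve only that user's channel norm, and the theorem then follows from a union bound. The two inclusions need only the Pythagorean theorem and a three-line sign argument due to Bang. The proof covers the original grouping algorithm at every threshold, and uses neither semidefinite relaxation nor conditioning on the groups.
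\end{abstract}

\section{Introduction}

In the {\em multiple-input single-output (MISO) broadcast channel (BC)}, a transmitter with $N$ antennas serves $K$ single-antenna users at once. Zero-forcing (ZF) beamforming removes the interference among the users at low cost, but it performs poorly when their channels are close to linearly dependent. In Rayleigh fading this reduces the diversity order from $N$ to $N-K+1$ \cite{Chen}. The loss matters when users must be served immediately and reliably, so that the scheduler cannot wait for nearly orthogonal channels.

The {\em mixture transceiver} addresses this problem by placing poorly separated users in a common group. ZF is used only between groups, and superposition coding with successive interference cancellation (SIC) is used inside them. Groups of two users were studied in \cite{Chen,SeoSung}. For a clustered system with multi-antenna receivers, Ding, Adachi and Poor \cite{Ding} obtained diversity orders containing the order-statistics factor $K-k+1$, with $K$ the cluster size. Seo, Sung and Jafarkhani \cite{SSJ} let both the number and the sizes of the groups depend on the channel, and proved that the $k$-th strongest user then has diversity order $N(K-k+1)$.

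The proof in \cite{SSJ}, which is the only one known to us, has three parts. The gain of the beam shared by a group is bounded by semidefinite relaxation, using the tightness and approximation results of \cite{Sidiropoulos,Luo}. The loss due to ZF is handled by a block matrix inversion identity and a lemma on the lower tail of a product of random variables. Finally, the outage probability is decomposed according to the user's group, the size of that group, and the user's rank in it. It is remarked in \cite{SSJ} that a single group containing all users also gives full diversity. That shortcut gives up spatial multiplexing and still relies on the relaxation bound.

We prove the theorem for the adaptive scheme itself. The simplifications are as follows:

\noindent $\bullet$ The relaxation and the results quoted for it are replaced by the choice of a longest signed sum of the channel directions. This device is Bang's, from his solution of the plank problem \cite{Bang}; see \cite[Lemma 1]{Ambrus} for a modern statement. We prove the case that we need.

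\noindent $\bullet$ The bound on the ZF loss, which is stated in \cite{SSJ}, is obtained by applying the Pythagorean theorem once for each split made by the grouping algorithm.

\noindent $\bullet$ The two bounds are combined for each channel realization, before any probability is taken. The groups then disappear from the problem, and with them the tail lemma and the decomposition. We also obtain the outage probability up to constant factors.

The transceiver, the grouping algorithm and the condition on the powers are those of \cite{SSJ}. No result of that paper, and no other cited result, is used in the proof.

{\em Notations:} For a set $\Sc$ of users, $\Sc^c$ is the set of all other users, and $\Pp_{\Sc}$ is the projection onto the orthogonal complement of $\mathrm{span}\{\hb_v: v\in\Sc\}$, with $\Pp_\emptyset=\mathbf{I}$. The conjugate transpose is $(\cdot)^H$ and the Euclidean norm is $\|\cdot\|$. We write $a=\Theta(b)$ if $a/b$ stays between two positive constants as the transmit power $P_t$ tends to infinity.

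\section{Channel Model and Preliminaries}

\subsection{Channel Model}

User $u\in\{1,\dots,K\}$, where $K\le N$, receives
\[
y_u=\hb_u^H\mathbf{x}+n_u,\qquad n_u\sim\mathcal{CN}(0,1).
\]
The channels $\hb_u\sim\mathcal{CN}(\mathbf{0},2\mathbf{I}_N)$ are independent and are known to the transmitter, which may use power $P_t$ in each realization. They are linearly independent with probability one, and we consider only such realizations. The user with the $k$-th largest channel norm is denoted by $(k)$.

\subsection{Preliminaries: Outage and Ordered Channel Norms}

Fix a target rate $R^{th}>0$ and put $\gamma:=2^{R^{th}}-1$. User $u$ is in outage if its rate $R_u$ is below $R^{th}$. The diversity order of the $k$-th strongest user is
\[
D_k:=-\lim_{P_t\to\infty}\frac{\log\Pr\{R_{(k)}<R^{th}\}}{\log P_t}.
\]

We need one standard estimate. The density of $\|\hb_u\|^2$ is $t^{N-1}e^{-t/2}/(2^N(N-1)!)$, so its distribution function satisfies $F(x)\sim x^N/(2^NN!)$ as $x\to0$. Put $M=K-k+1$. We have $\|\hb_{(k)}\|^2<x$ exactly when some $M$ users all have squared norm below $x$. Considering one fixed set of $M$ users, and then the union over all such sets, gives
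\[
F(x)^M\le\Pr\{\|\hb_{(k)}\|^2<x\}\le\binom{K}{M}F(x)^M .
\]
Therefore, for every constant $a>0$,
\begin{equation}\label{eq:tail}
\Pr\{P_t\|\hb_{(k)}\|^2<a\}=\Theta\big(P_t^{-N(K-k+1)}\big).
\end{equation}

\section{The Mixture Transceiver}\label{sec:mix}

The transceiver of \cite{SSJ} has three components. Ties and other free choices below are resolved by any fixed measurable rule.

{\em A.1 (Grouping):} The users are partitioned into groups as described in Section \ref{sec:group}. A group of $L$ users receives power $LP_t/K$.

{\em A.2 (ZF between groups):} The signal of a group $\Gc$ is multiplied by $\Pp_{\Gc^c}$. It then reaches no user outside $\Gc$, and it reaches $u\in\Gc$ through the effective channel $\gb_u:=\Pp_{\Gc^c}\hb_u\neq\mathbf{0}$.

{\em A.3 (Superposition and SIC within a group):} Label the members of a group $1,\dots,L$ so that $\|\gb_1\|\ge\dots\ge\|\gb_L\|$. They share one beam $\wb$ with $\|\wb\|\le1$, and message $i$ receives the fraction $\delta_i$ of the group's power. Member $j$ decodes the messages $L,L-1,\dots,j$ in this order.

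\subsection{Beam Design and Rates Within a Group}

The signal power received by member $j$ is $\rho_j:=(LP_t/K)|\gb_j^H\wb|^2$. Message $i$ must be decoded by members $1,\dots,i$, so its rate is
\begin{equation}\label{eq:rate}
R_i=\log_2\Big(1+\min_{j\le i}\frac{\delta_i\rho_j}{1+\rho_j\sum_{m<i}\delta_m}\Big).
\end{equation}
The beam $\wb$ is chosen to maximize $\min_j|\gb_j^H\wb|^2/\|\gb_j\|^2$. For $L=1$ this is the usual ZF beam.

For each group size $L\le K$, fix positive fractions $\delta_1,\dots,\delta_L$ with sum one, independent of the channels and of $P_t$, such that
\begin{equation}\label{eq:power}
\delta_i-\gamma\sum_{m<i}\delta_m>0,\qquad i=1,\dots,L.
\end{equation}
For example, one may take $\delta_i$ proportional to $(1+\gamma)^{i-1}$, because $(1+\gamma)^{i-1}-\gamma\sum_{m<i}(1+\gamma)^{m-1}=1$. Let $\Delta>0$ be the smallest left-hand side of \eqref{eq:power} over all $i\le L\le K$.

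\begin{proposition}\label{prop:beam}
In any group, if $P_t\|\gb_i\|^2\ge\gamma K^2/\Delta$, then $R_i\ge R^{th}$.
\end{proposition}

{\em Proof:} See Appendix A.

\subsection{Adaptive Grouping}\label{sec:group}

We now describe Algorithm 1 of \cite{SSJ}, which has a threshold $\theta\in(0,1)$. It maintains a set of candidates, initially all users, and a vector $\fb_u$ for each candidate, initially $\hb_u$. For a set $\Bc$ of candidates, let $\Qb_\Bc$ be the orthogonal projection onto $\mathrm{span}\{\fb_v:v\in\Bc\}$. A split of the candidates into two nonempty sides $\Sc$ and $\Tc$ may be accepted only if every candidate $u$ satisfies
\begin{equation}\label{eq:test}
\|\Qb_\Bc\fb_u\|^2\le\theta\|\fb_u\|^2,\quad\text{where $\Bc\in\{\Sc,\Tc\}$ is the side not containing $u$.}
\end{equation}
When a split is accepted, $\Sc$ becomes a group, $\Tc$ becomes the candidate set, and $\fb_u$ is replaced by $\fb_u-\Qb_\Sc\fb_u$ for each $u\in\Tc$. When the search ends, the remaining candidates form the last group.\footnote{This includes the case, not spelled out in the pseudocode of \cite{SSJ}, in which fewer candidates remain than the group size currently being tried.} In \cite{SSJ} the sets $\Sc$ are tried in order of increasing size. The next bound holds for any search order and any stopping rule.

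\begin{proposition}\label{prop:group}
Every user $u$ satisfies $\|\gb_u\|^2\ge(1-\theta)^{K-1}\|\hb_u\|^2$.
\end{proposition}

{\em Proof:} See Appendix B.

\section{Outage Analysis and Diversity Order}

The following theorem contains Theorem 1 of \cite{SSJ}.

\begin{theorem}\label{thm:main}
Consider the transceiver of Section \ref{sec:mix} with any $R^{th}>0$, any $\theta\in(0,1)$ and any power fractions satisfying \eqref{eq:power}. Put $\Gamma:=\gamma K^2/\big(\Delta(1-\theta)^{K-1}\big)$. For every $P_t>0$, every channel realization and every user $u$,
\begin{equation}\label{eq:sandwich}
P_t\|\hb_u\|^2<\gamma\quad\Longrightarrow\quad R_u<R^{th}\quad\Longrightarrow\quad P_t\|\hb_u\|^2<\Gamma .
\end{equation}
Consequently $\Pr\{R_{(k)}<R^{th}\}=\Theta(P_t^{-N(K-k+1)})$, and
\[
D_k=N(K-k+1),\qquad k=1,\dots,K.
\]
\end{theorem}

\begin{IEEEproof}
Let $u$ be member $i$ of its group.

{\em i) First implication:} Taking $j=i$ in \eqref{eq:rate} gives $R_u\le\log_2(1+\rho_i)\le\log_2(1+P_t\|\hb_u\|^2)$. This is less than $R^{th}$ if $P_t\|\hb_u\|^2<\gamma$.

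{\em ii) Second implication:} If $P_t\|\hb_u\|^2\ge\Gamma$, then $P_t\|\gb_u\|^2\ge\gamma K^2/\Delta$ by Proposition \ref{prop:group}, and so $R_u\ge R^{th}$ by Proposition \ref{prop:beam}.

Since \eqref{eq:sandwich} holds for all users simultaneously, it holds for $u=(k)$. Hence
\[
\Pr\{P_t\|\hb_{(k)}\|^2<\gamma\}\le\Pr\{R_{(k)}<R^{th}\}\le\Pr\{P_t\|\hb_{(k)}\|^2<\Gamma\},
\]
and both bounds are $\Theta(P_t^{-N(K-k+1)})$ by \eqref{eq:tail}.
\end{IEEEproof}

\begin{corollary}
The probability that at least one user is in outage is $\Theta(P_t^{-N})$. Thus the system has diversity order $N$.
\end{corollary}

\begin{IEEEproof}
By \eqref{eq:sandwich}, this probability lies between $\Pr\{P_t\|\hb_{(K)}\|^2<\gamma\}$ and $\Pr\{P_t\|\hb_{(K)}\|^2<\Gamma\}$. Apply \eqref{eq:tail} with $k=K$.
\end{IEEEproof}

\subsection{Optimality and the Size of the Constant}

The leftmost event in \eqref{eq:sandwich} is the outage event of user $u$ when it is served alone by maximum ratio transmission at full power. No scheme under the same power constraint can avoid it, so the orders $D_k$ cannot be improved. Moreover, \eqref{eq:sandwich} does not involve the fading law. For any distribution with almost surely linearly independent channels, the mixture transceiver is within the power factor $\Gamma/\gamma$ of this single-user benchmark.

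Appendix A shows that the common beam has normalized gain at least $1/L^2$ for each member. The bound in \cite{SSJ} is $1/L$ for $L\le3$ and $1/(8L^2)$ for $L>3$, so ours is weaker for $L=2,3$ and stronger for $L>3$. The difference has no effect on $D_k$. The best constant follows from Ball's complex plank theorem \cite{Ball}: for unit vectors $\vb_j$ in a complex Hilbert space and $t_j\ge0$ with $\sum_jt_j^2=1$, some unit vector $\wb$ has $|\vb_j^H\wb|\ge t_j$ for all $j$. Taking $t_j^2=1/L$ gives the gain $1/L$, which is tight for orthogonal channels, and replaces $K^2$ by $K$ in $\Gamma$. Theorem \ref{thm:main} does not need this deeper result.

\section{Conclusion}

We have given an elementary proof that the mixture transceiver with adaptive grouping attains the diversity orders $N(K-k+1)$. ZF between groups and the sharing of a beam within a group each cost a bounded factor in received power, whatever the channel realization. Outage is therefore governed, up to a constant factor in power, by the user's own channel norm. The constant $\Gamma$ is a worst-case value, and a sharper description of the power offset under Rayleigh fading remains to be found.

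\section*{Appendix A: Proof of Proposition \ref{prop:beam}}

We first apply Bang's argument to $\vb_j:=\gb_j/\|\gb_j\|$. Among the sums $\sum_{j=1}^L\varepsilon_j\vb_j$ with $\varepsilon_j=\pm1$, let $\ub$ be one of largest norm. Reversing the $j$-th sign cannot increase the norm, so
\[
0\le\|\ub\|^2-\|\ub-2\varepsilon_j\vb_j\|^2=4\big(\varepsilon_j\,\mathrm{Re}(\vb_j^H\ub)-1\big).
\]
Hence $|\vb_j^H\ub|\ge1$ for every $j$, while $0<\|\ub\|\le L$. The max-min beam $\wb$ does at least as well as $\ub/\|\ub\|$, and so $|\gb_j^H\wb|^2\ge\|\gb_j\|^2/L^2$ for every $j$.

Now let $j\le i$. Since $\|\gb_j\|\ge\|\gb_i\|$ and $L\le K$, the hypothesis gives
\[
\rho_j\ge\frac{P_t\|\gb_j\|^2}{KL}\ge\frac{P_t\|\gb_i\|^2}{K^2}\ge\frac{\gamma}{\Delta}.
\]
Thus $\rho_j(\delta_i-\gamma\sum_{m<i}\delta_m)\ge\gamma$, which says that the $j$-th fraction in \eqref{eq:rate} is at least $\gamma$. Therefore $R_i\ge R^{th}$. \hfill$\blacksquare$

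\section*{Appendix B: Proof of Proposition \ref{prop:group}}

Let $\Ac$ be the set of users already placed in groups. Suppose that $\fb_u=\Pp_\Ac\hb_u$ for all candidates, as is true initially. For any set $\Bc$ of candidates, $\mathrm{span}\{\hb_v:v\in\Ac\cup\Bc\}$ is then the orthogonal sum of $\mathrm{span}\{\hb_v:v\in\Ac\}$ and $\mathrm{span}\{\fb_v:v\in\Bc\}$. Hence every candidate $u$ satisfies
\[
\Pp_{\Ac\cup\Bc}\hb_u=\fb_u-\Qb_\Bc\fb_u .
\]
Taking $\Bc=\Sc$ shows that the update preserves $\fb_u=\Pp_\Ac\hb_u$. Taking for $\Bc$ the side of an accepted split that does not contain $u$, we obtain from the Pythagorean theorem and \eqref{eq:test}
\[
\|\Pp_{\Ac\cup\Bc}\hb_u\|^2=\|\fb_u\|^2-\|\Qb_\Bc\fb_u\|^2\ge(1-\theta)\|\Pp_\Ac\hb_u\|^2 .
\]
Each split in which $u$ takes part enlarges the set of users separated from $u$, from $\Ac$ to $\Ac\cup\Bc$. This set is empty at the start and is the complement of $u$'s group at the end. There are at most $K-1$ splits, so chaining the last inequality gives $\|\gb_u\|^2\ge(1-\theta)^{K-1}\|\hb_u\|^2$. \hfill$\blacksquare$

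\end{document}
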